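\documentclass[11pt]{article}

\usepackage{times,amsmath,amssymb}
\usepackage[a4paper]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newenvironment{proof}{\noindent{\bf Proof}.}{\hfill$\Box$\medskip}

\newcommand{\NN}{\mathbb{N}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\EE}{\mathbf{E}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\ut}{{\tilde u}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\Sp}{\mathcal{E}}
\newcommand{\e}{\mathrm{e}}

\begin{document}

\title{A short proof of the functional central limit theorem in equilibrium
for customers joining the shortest of several queues}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{small}
\noindent

\noindent
{\bf Abstract}.
A network of $N$ queues, each with service rate $\beta$, receives customers at
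rate $N\alpha<N\beta$, and each customer goes to the shortest of $L$ queues
drawn at random. Graham proved that in equilibrium the fluctuations of the
empirical tail of the queue lengths converge to a stationary Ornstein-Uhlenbeck
process, for the weak topology of a weighted $\ell_2$ space.
We give a short proof, which also yields convergence for the norm topology.
The invariant laws are bounded directly, by testing the balance equations
against a smoothed sign function and summing with explicit weights.
The same weights make the linearized dynamics a strict contraction, and the
result then follows from the martingale central limit theorem and a continuous
mapping argument. No spectral theory is used, and the nonlinear limit
differential equation is never solved or studied.
\end{small}
\bigskip\hrule

\section{Introduction}

\subsection{The network and its equilibrium}

There are $N\ge L\ge1$ single server queues with unlimited waiting room and
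exponential services of rate $\beta$. Arrivals form a Poisson process of rate
$N\alpha$. An arriving customer inspects $L$ distinct queues, drawn uniformly,
and enters a shortest one among them. All these random elements are independent,
and $0<\rho=\alpha/\beta<1$ throughout.

Let $R^N_t(k)$ be the proportion of queues holding $k$ or more customers at time
$t$. Let $\V$ be the set of non-increasing sequences $(v(k))_{k\in\NN}$ with
$v(0)=1$ and limit $0$, and $\V^N$ the subset of those with values in
$N^{-1}\NN$. The $L$ inspected queues all belong to a given set of $Nx$ queues
with probability
\[
p_N(x)=\prod_{i=0}^{L-1}\frac{(Nx-i)^+}{N-i}\,.
\]
Thus $R^N$ is a Markov process on $\V^N$ which moves one coordinate at a time.
In state $v$, coordinate $k\ge1$ increases by $1/N$ at rate $NF^N_+(v)(k)$ and
decreases by $1/N$ at rate $NF_-(v)(k)$, where
\[
F^N_+(v)(k)=\alpha\bigl(p_N(v(k-1))-p_N(v(k))\bigr)\,,
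\qquad
F_-(v)(k)=\beta\bigl(v(k)-v(k+1)\bigr)\,.
\]
The large $N$ counterpart of $F^N_+$ is
$F_+(v)(k)=\alpha(v(k-1)^L-v(k)^L)$. The sequence $\ut$ defined by
\[
\ut(0)=1\,,\qquad \ut(k)=\rho\,\ut(k-1)^L=\rho^{1+L+\cdots+L^{k-1}}
\]
satisfies $F_+(\ut)=F_-(\ut)$.

The network has a unique invariant law (Theorem~5~(a) in \cite{VDK},
Theorem~4.2 in \cite{G00}). We always take $R^N$ in equilibrium, and study the
stationary process
\[
Z^N=N^{1/2}(R^N-\ut)\,.
\]

\noindent
{\em General notation\/}.
We follow the notation of \cite{G03} where possible. Absolute values and
inequalities for sequences are taken term by term, and $F^N_+(v)$, $F_\pm(v)$
and $\K_vx$ (defined below) have coordinate $0$ equal to $0$.
The letter $C$ denotes finite constants which depend only on $\alpha$, $\beta$,
$L$ and the parameters of the norms involved.

\subsection{Previous results: limit theorems and bounds in equilibrium}

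Vvedenskaya, Dobrushin and Karpelevich~\cite{VDK} and Mitzenmacher~\cite{M96}
identified the mean-field equation $\dot u=F_+(u)-F_-(u)$ and its fixed point
$\ut$. Graham~\cite{G00} proved chaoticity on path space and the functional law
of large numbers in equilibrium.

The functional central limit theorem (CLT) in equilibrium is Theorem~2.12 of
Graham~\cite{G03}. It appears again in \cite{G05}, with the same method, and we
know of no other proof. That method starts from the Karlin-McGregor spectral
representation and a spectral gap for birth and death processes. Comparison
arguments then give global exponential stability of the mean-field equation in
weighted $\ell_2$ spaces. This allows finite-horizon estimates to be iterated,
and ergodicity transfers them to the invariant laws. A compactness-uniqueness
argument in a non-metrizable Skorokhod space concludes.

Other quantitative results followed, mostly for sampling with replacement.
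Luczak and Norris~\cite{LN} obtained strong approximations on finite time
intervals. Luczak and McDiarmid~\cite{LM06,LM07} proved concentration in
equilibrium, and Ying~\cite{Y16} bounded the stationary mean square error for
$L=2$ by Stein's method; the resulting bounds on $R^N-\ut$ exceed the CLT scale
by logarithmic factors. Gast~\cite{Gast} obtained errors of order $1/N$ for
expectations in mean-field models. None of these results is used here.

We do borrow two ideas. The first is that a weighted $\ell_1$ distance to $\ut$
is a Lyapunov function for the mean-field equation. This is due to Mitzenmacher
(Theorem~3.6 in \cite{M96}) and is also exploited in \cite{Y16};
Lemma~\ref{weights} is a version of it with weights in closed form.
The second is to insert a smoothed absolute value in the stationary equations,
as Stolyar~\cite{S15} and Liu and Ying~\cite{LY} do in heavy traffic problems.
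What we add is a one-sided smoothing, adapted to each level $k$, whose cost is
$O(\ut(k)^{1/2})$ for all $N$ and $k$ at once. This is what allows the two ideas
to be combined at the exact CLT scale and with exponential weights.

\subsection{The outline of this paper}

The results are stated in Section~\ref{results}. In Section~\ref{deriv} we write
$Z^N$ as the solution of a linear equation driven by a process $W^N$.
Section~\ref{propOU} shows that this equation forgets its initial condition
exponentially fast, and constructs the limit process. In Section~\ref{tight} we
bound the first moment of $Z^N_0$, deduce that $W^N$ converges to a Brownian
motion, and conclude.

The proof is self-contained apart from textbook facts: Doob's inequalities,
elementary weak convergence theory, and the finite-dimensional martingale CLT.
It bypasses the auxiliary results of \cite{G03} (spectral formulas, nonlinear
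stability, second moment bounds) and does not reprove them.

\section{The functional central limit theorem in equilibrium}
\label{results}

\subsection{Preliminaries}

Set $r_0=\rho$ if $L\ge2$ and $r_0=\rho^{1/2}$ if $L=1$. Call $r$
{\em admissible\/} if $r_0<r<1$, in which case
\begin{equation}
\label{adm}
\sum_{k\ge1}r^{-k}\bigl(\rho^k+\ut(k)^{1/2}\bigr)<\infty\,.
\end{equation}
For admissible $r$ define weights by $w(0)=0$ and, for $k\ge1$,
\[
w(k)=d(1)+\cdots+d(k)\,,\qquad d(k)=r^{-k}\prod_{i=1}^{k-1}(1-\ut(i))\,.
\]
Since $\ut$ is summable, $c=\prod_{i\ge1}(1-\ut(i))$ is positive, and
\begin{equation}
\label{comp}
c\,r^{-k}\le d(k)\le w(k)\le(1-r)^{-1}r^{-k}\,,\qquad w(k)\ge1\,,\qquad k\ge1\,.
\end{equation}
We work in the separable Banach space
\[
\Sp_r=\Bigl\{x\in\RR^\NN : x(0)=0\,,\
\|x\|_r=\sum_{k\ge1}w(k)|x(k)|<\infty\Bigr\}
\]
and write $\|x\|$ when $r$ is fixed. The spaces of \cite{G03} are the Hilbert
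spaces $L_2(g_\theta)$ of sequences with $x(0)=0$ and finite norm
$(\sum_{k\ge1}x(k)^2\theta^{-k})^{1/2}$.

For $v$ in $\V$ let $a_v(k)=\alpha\sum_{i=0}^{L-1}\ut(k)^i\,v(k)^{L-1-i}$, and for
$x$ in $\Sp_r$ let
\[
\K_vx(k)=a_v(k-1)x(k-1)-(a_v(k)+\beta)x(k)+\beta x(k+1)\,,\qquad k\ge1\,.
\]
Since $\alpha(v(k)^L-\ut(k)^L)=a_v(k)(v(k)-\ut(k))$, we have the exact identity
\begin{equation}
\label{secant}
F_+(v)-F_-(v)=\K_v(v-\ut)\,.
\end{equation}
The operator $\K=\K_\ut$, for which $a_\ut(k)=\alpha L\ut(k)^{L-1}$, is the
linearization of $F_+-F_-$ at $\ut$.

\begin{lem}
\label{weights}
Let $r$ be admissible and $\gamma=c(1-r)(\beta-\alpha/r)>0$. Let $v$ be in $\V$
with $v-\ut$ in $\Sp_r$, and $x$ be in $\Sp_r$. Then

\noindent
(a) $\|\K_vx\|\le C\|x\|$ and $\|\K_vx-\K x\|\le C\|v-\ut\|\,\|x\|$,

\noindent
(b) $\sum_{k\ge1}w(k)\,(\K_v|x|)(k)\le-\gamma\|x\|$,

\noindent
(c) $\|\e^{\K t}x\|\le\e^{-\gamma t}\|x\|$ for $t\ge0$.
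\end{lem}

\subsection{The Ornstein-Uhlenbeck process}

Let $B(0)=0$ and let $B(k)$, $k\ge1$, be independent centered Brownian motions
with variances at time $1$ given by
\[
\tilde v(k)=F_+(\ut)(k)+F_-(\ut)(k)=2\beta\bigl(\ut(k)-\ut(k+1)\bigr)\,.
\]
The limit equation is
\begin{equation}
\label{sde}
Z_t=Z_0+\int_0^t\K Z_s\,ds+B_t\,,\qquad t\ge0\,.
\end{equation}

\begin{thm}
\label{ou}
Let $r$ be admissible. In $\Sp_r$, equation (\ref{sde}) has a stationary solution
$Z$, which is unique in law. It is continuous, centered and Gaussian, and
$\EE\|Z_0\|<\infty$. The law of $Z_0$ is that of $\int_0^\infty\e^{\K t}\,dB_t$,
and is the only invariant law for (\ref{sde}).
\end{thm}

\subsection{The tightness estimate and the main result}

All that we need to know about the invariant laws is a first moment bound.

\begin{thm}
\label{moment}
For every admissible $r$, $\sup_{N\ge L}\EE\|Z^N_0\|_r<\infty$.
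\end{thm}

\begin{thm}
\label{main}
Let the networks be in equilibrium.

\noindent
(a) For every admissible $r$, $Z^N$ converges in law in $\DD(\RR_+,\Sp_r)$ to the
stationary Ornstein-Uhlenbeck process $Z$ of Theorem~\ref{ou}.

\noindent
(b) Let $\rho^2<\theta<1$ if $L\ge2$, and $\rho<\theta<1$ if $L=1$. In
$L_2(g_\theta)$, the process $Z$ is continuous and Gaussian, and is the unique
stationary solution of (\ref{sde}) in law. Whether $L_2(g_\theta)$ carries its norm
topology or its weak topology, $Z^N$ converges in law to $Z$ in
$\DD(\RR_+,L_2(g_\theta))$ with the corresponding Skorokhod topology, and $Z^N_0$
converges in law to the unique invariant law for (\ref{sde}).
\end{thm}

Graham's theorem is (b) for the weak topology, with $\theta=\rho$ if $L\ge2$ and
$\rho<\theta<1$ if $L=1$.

\section{The equation for the fluctuations}
\label{deriv}

Fix an admissible $r$. By (\ref{secant}), the drift of $Z^N$ is
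\begin{equation}
\label{drift}
b^N_t=N^{1/2}(F^N_+-F_-)(R^N_t)=\K_{R^N_t}Z^N_t+\eta^N_t\,,
\qquad
\eta^N_t=N^{1/2}(F^N_+-F_+)(R^N_t)\,.
\end{equation}
The term $\eta^N$ comes from sampling without replacement. For $x$ in
$\{0,1/N,\ldots,1\}$, the factor of index $i$ in $p_N(x)$ is non-negative and lies
between $x-i/N$ and $x$, and the factor of index $0$ equals $x$. Hence
$0\le x^L-p_N(x)\le L^2x/N$, and
\begin{equation}
\label{sampling}
|\eta^N_t(k)|\le\alpha L^2N^{-1/2}R^N_t(k-1)\,,\qquad k\ge1\,.
\end{equation}

By the Dynkin formula, the coordinates of
\begin{equation}
\label{mart}
M^N_t=Z^N_t-Z^N_0-\int_0^tb^N_s\,ds
\end{equation}
are square integrable martingales with jumps of size $N^{-1/2}$. They never jump
together, so that they are orthogonal, and
\begin{equation}
\label{bracket}
\langle M^N(k)\rangle_t=\int_0^t(F^N_++F_-)(R^N_s)(k)\,ds\,.
\end{equation}
We rewrite (\ref{mart}) in the form of (\ref{sde}):
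\begin{equation}
\label{lineq}
Z^N_t=Z^N_0+\int_0^t\K Z^N_s\,ds+W^N_t\,,
\qquad
W^N_t=M^N_t+\int_0^t\bigl((\K_{R^N_s}-\K)Z^N_s+\eta^N_s\bigr)\,ds\,.
\end{equation}
All these processes have paths in $\DD(\RR_+,\Sp_r)$, by (\ref{adm}) and because
$R^N$ is a step process whose values are finitely supported sequences.

\section{Contraction, and the stationary Ornstein-Uhlenbeck process}
\label{propOU}

\subsection{The weighted norm: proof of Lemma~\ref{weights}}

The shifts are bounded on $\Sp_r$ by (\ref{comp}). Then (a) follows from
$0\le a_v\le\alpha L$ and
$|a_v(k)-a_\ut(k)|\le\alpha L^2|v(k)-\ut(k)|\le\alpha L^2\|v-\ut\|$.

For (b), note that $v\le1$ gives $a_v(k)\le\alpha/(1-\ut(k))$ for $k\ge1$, that is
$a_v(k)d(k+1)\le(\alpha/r)d(k)$. Collecting the terms in $|x(k)|$ and using
(\ref{comp}),
\[
\sum_{k\ge1}w(k)(\K_v|x|)(k)
=\sum_{k\ge1}\bigl(a_v(k)d(k+1)-\beta d(k)\bigr)|x(k)|
\le-\Bigl(\beta-\frac\alpha r\Bigr)\sum_{k\ge1}d(k)|x(k)|
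\le-\gamma\|x\|\,.
\]

For (c), the matrix $\K+(\alpha L+\beta)I$ has non-negative entries, and so has
$\e^{\K t}$. Thus $z_t=\e^{\K t}|x|\ge|\e^{\K t}x|$, and (b) with $v=\ut$ yields
$\frac{d}{dt}\|z_t\|=\sum_kw(k)\K z_t(k)\le-\gamma\|z_t\|$.

\subsection{Forgetting the initial condition}

We give $\DD(\RR_+,\Sp_r)$ the Skorokhod metric $\delta\le1$ of
\cite[Section~3.5]{EK}, which satisfies
$\delta(y,y')\le\e^{-T}+\sup_{t\le T}\|y_t-y'_t\|$ for every $T$.
Let $\mathcal F$ be the set of functions from $\DD(\RR_+,\Sp_r)$ to $[0,1]$ which
are $1$-Lipschitz for $\delta$. These determine laws and convergence in law.

For $y$ in $\DD(\RR_+,\Sp_r)$ with $y_0=0$, the equation
$z_t=z_0+\int_0^t\K z_s\,ds+y_t$ has the unique solution
\begin{equation}
\label{duhamel}
z_t=\e^{\K t}z_0+\Phi(y)_t\,,\qquad
\Phi(y)_t=y_t+\int_0^t\K\e^{\K(t-s)}y_s\,ds\,.
\end{equation}
Set $\Phi^T(y)=(\Phi(y)_{T+t})_{t\ge0}$. The map $\Phi^T$ is Borel, and is continuous
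for locally uniform convergence. Hence it is continuous for $\delta$ at every
continuous path.

\begin{lem}
\label{forget}
Let $Y$ be a stationary process with paths in $\DD(\RR_+,\Sp_r)$, and let
$W_t=Y_t-Y_0-\int_0^t\K Y_s\,ds$. For $f$ in $\mathcal F$ and $T\ge0$,
\[
\bigl|\EE f(Y)-\EE f(\Phi^T(W))\bigr|\le\EE\min\{1,\e^{-\gamma T}\|Y_0\|\}\,.
\]
\end{lem}

\begin{proof}
The process $(Y_{T+t})_{t\ge0}$ has the law of $Y$. By (\ref{duhamel}) and
Lemma~\ref{weights}~(c), it stays within distance $\e^{-\gamma T}\|Y_0\|$ of
$\Phi^T(W)$ at all times.
\end{proof}

\subsection{Proof of Theorem~\ref{ou}}

Extend $B$ to a two-sided Brownian motion. By (\ref{adm}) and Doob's inequality,
\begin{equation}
\label{bm}
\EE\sum_{k\ge1}w(k)\sup_{|t|\le T}|B_t(k)|
\le CT^{1/2}\sum_{k\ge1}w(k)\ut(k)^{1/2}\le CT^{1/2}\,,
\end{equation}
so $B$ is continuous in $\Sp_r$. Using $\int_0^\infty\K\e^{\K s}ds=-I$, define
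\[
Z_t=B_t+\int_{-\infty}^t\K\e^{\K(t-s)}B_s\,ds
=\int_0^\infty\K\e^{\K s}(B_{t-s}-B_t)\,ds\,.
\]
By (\ref{bm}) and Lemma~\ref{weights}~(c), the integrals converge absolutely and
$\EE\|Z_0\|<\infty$. The first expression gives $Z_t=\e^{\K t}Z_0+\Phi(B)_t$ for
$t\ge0$, so $Z$ is a continuous solution of (\ref{sde}), with $Z_0$ independent of
$(B_t)_{t\ge0}$. The second shows that $Z$ is stationary, centered and Gaussian.
An integration by parts gives $Z_0=\int_{-\infty}^0\e^{-\K s}\,dB_s$, which has the
announced law.

By Lemma~\ref{forget}, every stationary solution $Y$ satisfies
$\EE f(Y)=\lim_{T\to\infty}\EE f(\Phi^T(B))$ for $f$ in $\mathcal F$, and thus has
the law of $Z$. A solution started from an invariant law is stationary, so the
invariant law is unique as well.

\section{The tightness estimate and the functional central limit theorem}
\label{tight}

\subsection{Bounds on the invariant laws: proof of Theorem~\ref{moment}}

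Fix $N$, let $h=N^{-1/2}$, and in this subsection write $R,Z,b,\eta$ for
$R^N_0,Z^N_0,b^N_0,\eta^N_0$.

\medskip\noindent{\em Step 1: the balance equations\/}.
The coordinate $Z^N(k)$ takes finitely many values and moves by steps $\pm h$.
In equilibrium, its jumps from $y$ to $y+h$ and from $y+h$ to $y$ have the same
mean rate, since they alternate. Multiplying this equality by $\varphi(y)$ and
summing over $y$, we obtain for any function $\varphi$
\begin{equation}
\label{cross}
\EE\bigl[F^N_+(R)(k)\,\varphi(Z(k))\bigr]
=\EE\bigl[F_-(R)(k)\,\varphi(Z(k)-h)\bigr]\,,\qquad k\ge1\,.
\end{equation}
Taking $\varphi=1$ and summing over the levels $k,k+1,\ldots$ gives
$\beta\EE R(k)=\alpha\EE p_N(R(k-1))\le\alpha\EE R(k-1)$, whence the known bound
$\EE R(k)\le\rho^k$ (see \cite{VDK}). With (\ref{adm}) and (\ref{sampling}), this
shows that
\begin{equation}
\label{apriori}
\EE\|Z\|<\infty\,,\qquad \EE\|\eta\|\le CN^{-1/2}\,.
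\end{equation}

\medskip\noindent{\em Step 2: a smoothed sign\/}.
Fix $k\ge1$, and let $\sigma=\ut(k)^{1/2}$ and $Y=Z(k)=(R(k)-\sigma^2)/h$.
Let $\varphi$ be equal to $-1$ on $(-\infty,-h-2\sigma]$, equal to $1$ on
$[-h,\infty)$, and affine in between, with slope $1/\sigma$.

The difference $\varphi(Y)-\varphi(Y-h)$ lies in $[0,h/\sigma]$ and vanishes unless
$Y<0$, in which case $F_-(R)(k)\le\beta R(k)\le\beta\sigma^2$. Hence (\ref{cross})
gives
\begin{equation}
\label{lower}
\EE[b(k)\varphi(Y)]
=-h^{-1}\EE\bigl[F_-(R)(k)\bigl(\varphi(Y)-\varphi(Y-h)\bigr)\bigr]
\ge-\beta\sigma\,.
\end{equation}

Next, $Y\varphi(Y)=|Y|$ unless $-h-2\sigma<Y<0$. In that case, since $R(k)\ge0$,
\[
|Y|\le\min\{h+2\sigma,\,\sigma^2/h\}\le3\sigma\,,
\]
where the first term is used if $h\le\sigma$ and the second if $h>\sigma$.
So $Y\varphi(Y)\ge|Y|-6\sigma$ always. We apply this to the diagonal term of $\K_R$
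in (\ref{drift}), and $|\varphi|\le1$ to the other terms, and obtain
\begin{equation}
\label{upper}
b(k)\varphi(Y)\le(\K_R|Z|)(k)+6(\alpha L+\beta)\sigma+|\eta(k)|\,.
\end{equation}

\medskip\noindent{\em Step 3: summation\/}.
Together, (\ref{lower}) and (\ref{upper}) yield
\[
-\EE(\K_R|Z|)(k)\le(6\alpha L+7\beta)\,\ut(k)^{1/2}+\EE|\eta(k)|\,,\qquad k\ge1\,.
\]
We multiply by $w(k)$ and sum, Fubini's theorem being justified by
(\ref{apriori}) and Lemma~\ref{weights}~(a). By Lemma~\ref{weights}~(b),
\[
\gamma\,\EE\|Z\|\le(6\alpha L+7\beta)\sum_{k\ge1}w(k)\ut(k)^{1/2}+\EE\|\eta\|\,,
\]
and the right-hand side is bounded in $N$ by (\ref{adm}) and (\ref{apriori}).

\subsection{Convergence of the driving process}

\begin{lem}
\label{noise}
For every admissible $r$, $W^N$ converges in law to $B$ in $\DD(\RR_+,\Sp_r)$.
\end{lem}

\begin{proof}
Theorem~\ref{moment}, Lemma~\ref{weights}~(a) and (\ref{apriori}) give
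$\EE\|b^N_0\|\le C$. By (\ref{mart}) and stationarity,
$\EE\|M^N_T\|\le2\EE\|Z^N_0\|+T\,\EE\|b^N_0\|\le C(1+T)$.
Since $\|M^N_t\|=\sum_kw(k)|M^N_t(k)|$ is a submartingale, Doob's inequality gives,
for every admissible $r$,
\begin{equation}
\label{doob}
\PP\Bigl(\sup_{t\le T}\|M^N_t\|_r>A\Bigr)\le\frac{C(1+T)}{A}\,,\qquad A>0\,.
\end{equation}
By (\ref{mart}) again, $\sup_{t\le T}\|Z^N_t\|$ is bounded in probability, uniformly
in $N$. Therefore (\ref{lineq}), Lemma~\ref{weights}~(a) and (\ref{apriori}) show that
\[
\sup_{t\le T}\|W^N_t-M^N_t\|
\le CTN^{-1/2}\sup_{t\le T}\|Z^N_t\|^2+\int_0^T\|\eta^N_s\|\,ds
\longrightarrow0
\]
in probability, and it suffices to prove that $M^N$ converges to $B$.

The martingale CLT (Theorem~7.1.4 in \cite{EK}) includes the following statement.
Consider $\RR^n$-valued square integrable martingales which start at $0$ and have
jumps bounded by constants tending to $0$. If their Doob-Meyer brackets are
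continuous and converge in probability, for each $t$, to $t\Gamma$ for a
deterministic matrix $\Gamma$, then they converge in law to the Brownian motion with
covariance $\Gamma$. By (\ref{sampling}), the integrand in (\ref{bracket}) differs
from $\tilde v(k)$ by at most $CN^{-1/2}(1+\|Z^N_s\|)$, so
$\langle M^N(k)\rangle_t\to t\tilde v(k)$ in $L^1$. Hence $\Pi_nM^N$ converges in law
to $\Pi_nB$ for each $n$, where $\Pi_n$ replaces the coordinates $k>n$ by $0$.

It remains to remove the truncation. By (\ref{bm}), $\Pi_nB\to B$ locally uniformly,
almost surely. Choose an admissible $r'<r$. By (\ref{comp}),
$\|x-\Pi_nx\|_r\le C(r'/r)^n\|x\|_{r'}$, so (\ref{doob}) applied to $r'$ gives
\[
\sup_{N\ge L}\PP\Bigl(\sup_{t\le T}\|M^N_t-\Pi_nM^N_t\|_r>\varepsilon\Bigr)
\le\frac{C(1+T)}{\varepsilon}\Bigl(\frac{r'}{r}\Bigr)^n
\xrightarrow[n\to\infty]{}0\,.
\]
Thus $\EE f(\Pi_nM^N)\to\EE f(M^N)$ uniformly in $N$ for $f$ in $\mathcal F$, and
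$\EE f(M^N)\to\EE f(B)$ follows.
\end{proof}

\subsection{The functional CLT: proof of Theorem~\ref{main}}

(a) Let $f$ be in $\mathcal F$. Lemma~\ref{forget}, applied to $Z^N$ and to $Z$, gives
\[
|\EE f(Z^N)-\EE f(Z)|
\le\e^{-\gamma T}\bigl(\EE\|Z^N_0\|+\EE\|Z_0\|\bigr)
+\bigl|\EE f(\Phi^T(W^N))-\EE f(\Phi^T(B))\bigr|\,.
\]
For fixed $T$, the last term tends to $0$ as $N\to\infty$ by Lemma~\ref{noise} and
the continuous mapping theorem. The first term is at most $C\e^{-\gamma T}$ by
Theorems~\ref{ou} and~\ref{moment}. We conclude by letting $T\to\infty$.

\medskip\noindent
(b) The condition on $\theta$ says that $r=\theta^{1/2}$ is admissible. Choose
$r<r'<1$. By (\ref{comp}) and the Cauchy-Schwarz inequality, we have continuous
inclusions
\[
\Sp_r\subset L_2(g_\theta)\subset\Sp_{r'}\,.
\]
The first shows that $Z$ is a continuous Gaussian stationary solution of (\ref{sde})
in $L_2(g_\theta)$, and that the convergence in (a) holds in
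$\DD(\RR_+,L_2(g_\theta))$ for the norm topology. The second shows that a stationary
solution, or an invariant law, in $L_2(g_\theta)$ is also one in $\Sp_{r'}$, so that
both are unique by Theorem~\ref{ou}. Evaluation at time $0$ is continuous, hence
$Z^N_0$ converges in law to $Z_0$.

Finally, the Skorokhod topology for the weak topology of $L_2(g_\theta)$ is generated
by the Skorokhod pseudometrics of the seminorms $x\mapsto\max_{i\le m}|(x,x_i)|$,
see \cite{J86}. Each such seminorm is bounded by a multiple of the norm. This topology
is therefore coarser than the one just considered, and both convergences hold for the
weak topology as well.

\end{document}
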